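\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}
\def\sO{{\mathscr O}}
\def\DD{{\mathbb D}}
\def\ZZ{{\mathbb Z}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\ch{\operatorname{ch}}
\def\id{\operatorname{id}}
\def\sEnd{{\mathscr E}nd}
\def\sExt{{\mathscr E}xt}
\def\sHom{{\mathscr H}om}
\def\lotimes{\otimes^{\mathbf L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Canonical determinant on K3 curves]{Brill-Noether loci with canonical
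determinant for curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarsfeld proved that a general curve generating the Picard group of a K3
surface satisfies the Gieseker-Petri theorem. The analogous statement for
bundles of rank $2$ with canonical determinant is known to be false. We show
that it holds away from an explicit family of bundles, given by Pfaffian
presentations on the surface. For genus at least $17$, we deduce the dimension
of every Brill-Noether locus with canonical determinant on such a curve. In
particular, we find exactly when it is the dimension predicted by Bertram,
Feinberg and Mukai.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, with canonical
bundle $\omega$. Write $B_C(k)$ for the locus of stable bundles $E$ of rank
$2$ with $\det E\cong\omega$ and $h^0(C,E)\geq k$. Bertram and Feinberg
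\cite{b-f} and Mukai \cite{mu1} observed that a symmetry forces each component
of $B_C(k)$ to have dimension at least
$$\rho_\omega(k,g):=3g-3-\binom{k+1}{2}.$$
If $h^0(C,E)=k$, the locus is smooth of this dimension at $E$ exactly when
the Petri map
$$\mu_E:\Sym^2H^0(C,E)\to H^0(C,\Sym^2E)$$
is injective. Osserman \cite{os} extended the lower bound to many other
determinants. The basic question about such bounds is on which curves they
give the true dimension, and what accounts for the excess when they do not.

For a curve with general moduli, the injectivity of $\mu_E$ is a theorem of
Teixidor \cite{te}, obtained by degeneration. In rank $1$ there is a second
source of general behavior: by Lazarsfeld \cite{la}, a general curve
generating the Picard group of a K3 surface is a Petri curve. In rank $2$
these curves are special. Voisin \cite{vo} showed that they carry bundles with
canonical determinant and about $g/2$ sections, whereas
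$\rho_\omega(k,g)\geq0$ allows only about $\sqrt{6g}$. This is what gives rank
$2$ loci the potential to produce divisors of small slope on the moduli space
of curves; see \cite{f-p} and \cite{fa}. On K3 curves, the deepest locus
$k=\lfloor g/2\rfloor+2$ has been studied closely, since in suitable genera it
recovers the surface \cite{mu2}, \cite{a-b-s}, \cite{fe}. Our purpose is to
treat all $k$.

Throughout, $S$ is a complex K3 surface with $\Pic S=\ZZ H$, where $H$ is ample
and $H^2=2g-2$. We write $M(r,s)$ for the moduli space of stable sheaves on $S$
with Mukai vector $(r,H,s)$. Our main results are as follows.

\begin{thm}\label{thm:dim}
Suppose that $g\geq17$ and $k\geq1$, and let $C\in|H|$ be general. Then
$B_C(k)$ is non-empty if and only if $2k\leq g+4$, and in this case
$$\dim B_C(k)=\max\left\{3g-3-\binom{k+1}{2},\ 2g-4k+8\right\}.$$
If the second number is strictly larger and $k\geq11$, then $B_C(k)$ has a
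unique component of maximal dimension. It is birational, by restriction of
bundles, to the holomorphic symplectic manifold $M(2,k-2)$.
\end{thm}

The new content is the dimension and the description of the largest component.
For the range of non-emptiness, compare \cite{vo} and \cite{ba-fa}.

\begin{cor}\label{cor:threshold}
In the situation of Theorem \ref{thm:dim}, suppose that $B_C(k)$ is non-empty.
Then it has pure dimension $\rho_\omega(k,g)$ if and only if
$2g\geq k^2-7k+22$.
\end{cor}

Theorem \ref{thm:dim} follows from a rank $2$ version of Lazarsfeld's theorem,
which holds in every genus. We call $E$ \textbf{Pfaffian} if, as a sheaf on
$S$, it is the cone of a skew-symmetric morphism $G^\vee\to G$, where $G$ is a
stable torsion-free sheaf with $c_1(G)=H$ and $c_2(G)\leq g-1$. See Definition
\ref{def:pfaffian} for details. When $G$ is a vector bundle of rank $2$, this
says simply that $E=G|_C$.

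\begin{thm}\label{thm:petri}
Let $C\in|H|$ be general, and let $E$ be a stable bundle of rank $2$ on $C$
with canonical determinant. Then either $\mu_E$ is injective, or $E$ is
Pfaffian.
\end{thm}

Bundles with many sections always come from the surface, and here no
generality is needed.

\begin{thm}\label{thm:extend}
Let $C\in|H|$ be any smooth curve, and let $E$ be a stable bundle of rank $2$
on $C$ with canonical determinant. If $h^0(C,E)^2>4g-3$, then $E$ is Pfaffian.
\end{thm}

We follow Lazarsfeld's strategy of varying $C$ in $|H|$ and converting a
failure of the Petri condition into an endomorphism of a sheaf on $S$. In rank
$2$ this meets two obstacles. First, the obstruction to constructing the
endomorphism lies in $H^1(C,\sEnd E)$, while varying $C$ controls only its
scalar part. We show that for symmetric tensors the obstruction is scalar.
Second, the sheaf in question has first Chern class $2H$, so it may really have
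endomorphisms. We show that each of these leads to a Pfaffian presentation, and
that Pfaffian presentations can be counted. Both steps of the second argument
rest on a parity obstruction, Lemma \ref{lem:no-skew}.

The other tools are borrowed. We use Bridgeland's tilted category \cite{br},
which was applied to Brill-Noether theory on K3 curves by Bayer \cite{ba} and
Feyzbakhsh \cite{fe}. Universal extensions by $\sO_S$ are used as in Markman
\cite{ma} and Yoshioka \cite{yo1}. The symplectic geometry of bundles on $C$
viewed as sheaves on $S$ goes back to Mukai and to \cite{d-e-l}, and duality
on such sheaves is studied in \cite{f-m-o-s}. The relation between rank $2$
bundles and Pfaffians is classical for hypersurfaces in projective space
\cite{be}.

Our results concern the canonical determinant only. We do not settle whether
Osserman's bounds for other determinants are sharp on a general curve; see
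\S\ref{sec:discuss}.

\section{Preliminaries}\label{sec:prelims}

We regard sheaves on a curve $C\subseteq S$ as sheaves on $S$. Groups $\Hom$
and $\Ext$ are taken in the bounded derived category of $S$. For an object $X$
we write $c_1(X)=c(X)H$. Its Mukai vector is $(r,c(X)H,s)$, where $r$ is the
rank and $s=r+\ch_2(X)$. Thus $\chi(X)=r+s$. We set
$$X^\vee=R\sHom(X,\sO_S),\qquad \DD X=X^\vee[1].$$
We write $\Lambda^2X$ for the summand of $X\lotimes X$ on which the exchange
of factors acts by $-1$. A morphism $X^\vee\to X$ is \textbf{skew} if it lies
in $H^0(\Lambda^2X)$. A morphism out of $X\lotimes X$ is skew if the exchange
of factors changes its sign.

Stability always means slope stability. A stable torsion-free sheaf with Mukai
vector $(r,cH,s)$ satisfies $c^2(g-1)-rs\geq-1$. For $r\geq1$, the space
$M(r,s)$ is non-empty if and only if $rs\leq g$. It is then a projective
irreducible holomorphic symplectic manifold of dimension $2g-2rs$, or a point;
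see Theorem 8.1 of \cite{yo2}. For $G\in M(r,s)$ we have
$\ch_2(G)=s-r=g-1-c_2(G)$.

Let $\cF$ be the category of torsion-free sheaves all of whose subsheaves have
$c\leq0$. Let $\cT$ be the category of sheaves with no non-zero quotient in
$\cF$. As in \cite{br}, the complexes $X$ with $\mathscr H^{-1}(X)\in\cF$,
$\mathscr H^0(X)\in\cT$ and no other cohomology form an abelian category $\cA$.
Its short exact sequences are the exact triangles with all three terms in
$\cA$. We have $c(X)\geq0$ on $\cA$. By the long exact sequence of cohomology
sheaves, a subobject in $\cA$ of a sheaf in $\cT$ is again a sheaf in $\cT$,
although it need not be a subsheaf. Note also that a torsion-free sheaf with
$c=1$ lies in $\cT$ if and only if it is stable.

\begin{lem}\label{lem:zero}
If $Z\in\cA$ has $c(Z)=0$, then $\ch_2(Z)\geq0$. Equality holds only if
$Z\cong\sO_S^m[1]$ for some $m\geq0$.
\end{lem}

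\begin{proof}
The sheaf $\mathscr H^0(Z)$ has finite length, and $\mathscr H^{-1}(Z)$ is an
iterated extension of stable sheaves with $c=0$. Each of these has $rs\leq1$,
so it either is $\sO_S$ or has $\ch_2=s-r<0$. This gives the inequality. The
case of equality follows from $H^1(\sO_S)=0$.
\end{proof}

\begin{defn}
An object of $\cA$ is \textbf{pure} if it has no non-zero subobject with $c=0$.
\end{defn}

A sheaf in $\cT$ is pure exactly when it has no non-zero subsheaf of finite
length.

\begin{lem}\label{lem:pure}
\begin{enumerate}
\item A non-zero morphism $X\to Y$ between pure objects with $c=1$ is injective
in $\cA$, and $\ch_2(X)\leq\ch_2(Y)$. If equality holds, the cokernel is
$\sO_S^m[1]$ for some $m\geq0$.
\item If $G\in M(r,s)$, then $G$ and $\DD G$ are pure objects of $\cA$ with
$c=1$. The latter has rank $-r$ and $\ch_2(\DD G)=-\ch_2(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
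In (1), the image has $c=1$ because $Y$ is pure. So the kernel and cokernel
have $c=0$. The kernel vanishes because $X$ is pure, and Lemma \ref{lem:zero}
applies to the cokernel.

In (2), the cohomology sheaves of $\DD G$ are the stable bundle $G^*$ of
negative slope in degree $-1$, and the finite length sheaf $\sExt^1(G,\sO_S)$
in degree $0$. Hence $\DD G\in\cA$. For a point $x$ we have
$\Hom(\sO_x,\DD G)=\Hom(G,\sO_x[-1])=0$. For $N$ semistable of slope $0$ we
have $\Hom(N[1],\DD G)=\Hom(N,G^*)=0$. Thus $\DD G$ is pure. The remaining
assertions are clear.
\end{proof}

\begin{lem}\label{lem:universal}
Given $X\in\cT$, put $U=\Ext^1(X,\sO_S)^*$, and form the universal extension
$$0\to U\otimes\sO_S\to\widetilde X\to X\to0.$$
Then $\Hom(\widetilde X,\sO_S)=\Ext^1(\widetilde X,\sO_S)=0$. Moreover
$\widetilde X\in\cT$, and $\widetilde X\to X$ is injective in $\cA$.
\end{lem}

\begin{proof}
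The vanishing follows from the construction, since $\Hom(X,\sO_S)=0$ and
$H^1(\sO_S)=0$. If $\widetilde X\notin\cT$, it has a stable quotient $N$ of
slope at most $0$. As $\Hom(X,N)=0$, the sheaf $N$ has a non-zero section.
Stability then gives $N=\sO_S$, which is impossible. Finally, the cone of
$\widetilde X\to X$ is $U\otimes\sO_S[1]$, which lies in $\cA$.
\end{proof}

\section{Pfaffian bundles}

In this section $C\in|H|$ is any smooth curve, and $E$ is a stable bundle of
rank $2$ on $C$ with an isomorphism $\det E\cong\omega$. We write
$V=H^0(C,E)$. As a sheaf on $S$, $E$ is a pure object of $\cA$ with Mukai
vector $(0,2H,0)$.

\begin{defn}\label{def:pfaffian}
We say that $E$ is \textbf{Pfaffian} if there is an exact triangle
$$G^\vee\overset{e}{\to}G\to E\to G^\vee[1]$$
with $e$ skew and $G\in M(r,s)$ for some $s\geq r\geq1$.
\end{defn}

Since $e$ is generically invertible, $r$ is even. The curve $C$ is cut out by
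the Pfaffian of $e$.

We identify $\omega$ with $\sO_C(C)$. Composing the wedge product with the
class of $0\to\sO_S\to\sO_S(C)\to\omega\to0$ gives a skew morphism
$$\theta:E\lotimes E\to\omega\to\sO_S[1].$$
By Grothendieck duality, $\theta$ induces an isomorphism $E\cong\DD E$. In
particular, $v\mapsto\hat v:=\theta(v,\cdot)$ identifies $V$ with
$\Ext^1(E,\sO_S)$. We obtain a map
$$\alpha_E:V\otimes V\to\Ext^1(E,E),\qquad v\otimes w\mapsto v\circ\hat w.$$
The main result of this section is the following.

\begin{prop}\label{prop:dichotomy}
If $\alpha_E$ is not injective, then $E$ is Pfaffian.
\end{prop}

Before proving it, we record its first consequence.

\begin{proof}[Proof of Theorem \ref{thm:extend}]
Since $E$ is simple, $\Ext^1(E,E)$ has dimension $(2H)^2+2=8g-6$. Composition
and trace give it a nondegenerate pairing. The image of $\alpha_E$ is isotropic
for this pairing, because $\hat w\circ v\in H^1(\sO_S)=0$ for all $v,w\in V$.
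So the image has dimension at most $4g-3$. Hence $\alpha_E$ is not injective,
and Proposition \ref{prop:dichotomy} applies.
\end{proof}

The key point in the proof of the proposition is a parity obstruction.

\begin{lem}\label{lem:no-skew}
If $G\in M(r,s)$ with $s\geq r$, then every skew morphism
$b:G\lotimes G\to\sO_S[1]$ is zero.
\end{lem}

\begin{proof}
Suppose that $b\neq0$, and view it as a morphism $G\to\DD G$. We have
$\ch_2(G)\geq0\geq\ch_2(\DD G)$, so Lemma \ref{lem:pure} shows that its cone is
$\sO_S^{2r}[1]$. Let $S^\circ$ be the open set on which $G$ is locally free;
its complement is finite. On $S^\circ$ we obtain an exact sequence
$$0\to G^*\to\sO^{2r}\to G\to0$$
whose class lies in $H^1(S^\circ,\Lambda^2G^*)$.

The middle term is therefore glued from copies of $G^*\oplus G$ by maps
$(\xi,x)\mapsto(\xi+\beta(x,\cdot),x)$ with $\beta$ alternating. These preserve
the quadratic form $(\xi,x)\mapsto\xi(x)$. So $\sO^{2r}$ carries a
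nondegenerate quadratic form for which $G^*$ is maximal isotropic. The form is
constant, as $S^\circ$ has only constant functions. Hence $G^*$ is pulled back
from the tautological bundle on a component of the orthogonal Grassmannian
$OG(r,2r)$. The determinant of that bundle is the square of a line bundle. Thus
$H$ is divisible by $2$ in $\Pic S^\circ=\Pic S$, a contradiction.
\end{proof}

\begin{lem}\label{lem:subobject}
If $\alpha_E$ is not injective, then $E$ has a subobject $G$ in $\cA$ with
$c(G)=1$ and $\ch_2(G)\geq0$.
\end{lem}

\begin{proof}
Let $0\to V^*\otimes\sO_S\to F\to E\to0$ be the universal extension. By Lemma
\ref{lem:universal}, $F$ is a subobject of $E$, and $\End F=\Hom(F,E)$.
Applying $\Hom(\cdot,E)$ gives an exact sequence
$$0\to\End E\to\End F\to V\otimes V\overset{\alpha_E}{\longrightarrow}
\Ext^1(E,E).$$
So the finite-dimensional algebra $\End F$ is larger than $\mathbb C$, and it
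contains non-zero elements $u,u'$ with $uu'=0$. The kernel and image of $u$ in
$\cA$ are non-zero subobjects of the pure object $F$. As $c(F)=2$, both have
$c=1$. As $\ch_2(F)=0$, one of them has $\ch_2\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
Consider any subobject $G$ as in Lemma \ref{lem:subobject}. It is a sheaf in
$\cT$ without subsheaves of finite length. Suppose it has torsion. The quotient
by the torsion then lies in $\cT$ and has $c\leq0$, so it vanishes. Every curve
in $|H|$ is integral and $G\to E$ is non-zero, so $G$ is an invertible subsheaf
of $E$ on $C$. But $\chi(G)=\ch_2(G)\geq0$, which contradicts the stability of
$E$. Hence $G$ is torsion-free, and $G\in M(r,s)$ with $1\leq r\leq s$.

Since $rs\leq g$, we may choose $\iota:G\hookrightarrow E$ with $\ch_2(G)$
maximal, and subject to this with $r$ minimal. Then $Q=E/G$ is pure. Indeed, by
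Lemma \ref{lem:zero} the preimage of a non-zero subobject of $Q$ with $c=0$
would have larger $\ch_2$, or the same $\ch_2$ and smaller rank.

Let $\iota':E\cong\DD E\to\DD G$ be the dual of $\iota$. The composite
$\iota'\iota$ corresponds to the skew morphism
$\theta\circ(\iota\otimes\iota)$, so it vanishes by Lemma \ref{lem:no-skew}.
Thus $\iota'$ induces a non-zero morphism $Q\to\DD G$. These are pure objects
with $c=1$, the same $\ch_2$ and the same rank. By Lemma \ref{lem:pure} the
morphism is an isomorphism. We obtain an exact triangle
$$G^\vee\overset{e}{\to}G\overset{\iota}{\to}E\overset{\iota'}{\to}\DD G.$$

It remains to see that $e$ is skew. Dualizing the triangle gives another one
which, up to signs, has the same middle arrow, and has the transpose $e^t$ in
place of $e$. The two triangles differ by an automorphism of $G^\vee$, which is
a scalar because $G$ is simple. Hence $e^t=\pm e$.

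To find the sign, localize at the generic point of $C$, with local ring $R$ and
fraction field $K$. Then $\iota'$ amounts to a pairing $E\times G\to K/R$. By
the triangle, this pairing is
$(\iota x,y)\mapsto\pm\langle e^{-1}x,y\rangle$. By the definition of $\iota'$,
it is $(\iota x,y)\mapsto\iota x\wedge\iota y$. So $e^{-1}$ is congruent modulo
$R$ to a non-zero alternating form, and $e$ cannot be symmetric.
\end{proof}

\section{The Petri map}

Let $\cM$ be the stack of pairs $(C,E)$ as in the previous section. It is a
Deligne-Mumford stack, smooth over $|H|$. Its tangent space $T$ at $(C,E)$ fits
into an exact sequence
\begin{equation}\label{eq:tangent}
0\to H^1(C,\sEnd_0E)\to T\overset{\nu}{\to}H^0(C,\omega)\to0,
\end{equation}
where $\sEnd_0$ denotes traceless endomorphisms.

The construction of \cite{b-f} and \cite{mu1} (see also \S5 of \cite{os})
expresses the cohomology of the universal bundle by means of two Lagrangian
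subbundles of a symplectic bundle. It applies without change when the curve
varies. Hence, \'etale locally near $(C,E)$, the cohomology is computed by a
symmetric matrix
$$\Phi:\cM\to\Sym^2V^*$$
vanishing at $(C,E)$. Its differential sends $t\in T$ to the obstruction map
$V\to H^1(C,E)=V^*$ for extending sections along $t$. The restriction of
$d\Phi$ to $H^1(C,\sEnd_0E)$ is dual to $\mu_E$.

We also need the local-to-global sequence
\begin{equation}\label{eq:local-global}
0\to H^1(C,\sEnd E)\to\Ext^1(E,E)\overset{\ell}{\to}
H^0(C,\sEnd E\otimes\omega)\to0.
\end{equation}
The first term is Lagrangian for the pairing on $\Ext^1(E,E)$. The induced
pairing between the outer terms is, up to sign, Serre duality on $C$; compare
\cite{d-e-l}. A vector $t\in T$ deforms $E$ as a sheaf on $S$, so it has a
class $\bar t\in\Ext^1(E,E)$. Locally $E$ is the cokernel of $f\cdot\id$, where
$f$ is an equation of $C$. It follows that $\ell(\bar t)=\pm\nu(t)\cdot\id$.

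\begin{lem}\label{lem:scalar}
If $\tau\in V\otimes V$ is symmetric and $\alpha_E(\tau)\in H^1(C,\sEnd E)$,
then $\alpha_E(\tau)\in H^1(C,\sO_C)\cdot\id$.
\end{lem}

\begin{proof}
The map $a\mapsto\theta\circ(a\otimes\id)$ is an isomorphism
$$\Ext^1(E,E)\cong\Hom(E\lotimes E,\sO_S[2]).$$
It takes $\alpha_E(v\otimes v)$ to $\pm\hat v\otimes\hat v$, which is skew
because $\hat v$ has degree $1$. The tensors $v\otimes v$ span the symmetric
tensors, so the image of $\alpha_E(\tau)$ is skew.

On the subspace $H^1(C,\sEnd E)$, the same map is induced by the isomorphism
$\sEnd E\cong\sHom(E\otimes E,\omega)$ that takes $a$ to the form
$a(x)\wedge y$. Here scalars give alternating forms, and traceless
endomorphisms give symmetric forms. So the traceless part of $\alpha_E(\tau)$
is zero.
\end{proof}

\begin{prop}\label{prop:submersion}
If $\alpha_E$ is injective, then $d\Phi:T\to\Sym^2V^*$ is surjective.
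\end{prop}

\begin{proof}
Suppose that a symmetric tensor $\tau$ annihilates the image of $d\Phi$, and
put $a=\alpha_E(\tau)$. For $b\in\Ext^1(E,E)$, the pairing of $b$ with
$\alpha_E(v\otimes w)$ is $\pm\hat w\circ b\circ v\in H^2(\sO_S)$. This is the
obstruction to extending $v$ along $b$, evaluated on $w$. Our hypothesis
therefore says that $a$ is orthogonal to $\bar t$ for every $t\in T$.

The same formula shows that $a$ pairs with $H^1(C,\sEnd E)$ through the
traceless element $\mu_E(\tau)\in H^0(C,\sEnd_0E\otimes\omega)$. Taking
$t\in H^1(C,\sEnd_0E)$ gives $\mu_E(\tau)=0$. So $a$ is orthogonal to the
Lagrangian subspace $H^1(C,\sEnd E)$, and hence lies in it. By Lemma
\ref{lem:scalar}, $a=a_0\cdot\id$ with $a_0\in H^1(C,\sO_C)$.

The pairing of $a$ with $\bar t$ is now $\pm2\langle a_0,\nu(t)\rangle$. Since
$\nu$ is surjective, $a_0=0$. Thus $\alpha_E(\tau)=0$, and $\tau=0$.
\end{proof}

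\begin{proof}[Proof of Theorem \ref{thm:petri}]
For each $k$, consider the locally closed substack of $\cM$ on which $h^0=k$.
It is defined locally by the entries of $\Phi$. Let $\cM_k$ be its open
substack on which $d\Phi$ is surjective. Then $\cM_k$ is smooth, with tangent
spaces $\ker d\Phi$. By Propositions \ref{prop:dichotomy} and
\ref{prop:submersion}, every pair $(C,E)$ with $E$ not Pfaffian lies in some
$\cM_k$.

Only finitely many $k$ occur. By generic smoothness, all the maps $\cM_k\to|H|$
are smooth over a dense open subset of $|H|$. Let $C$ lie in this subset, and
let $E$ be a non-Pfaffian bundle on $C$. Then $\nu$ maps $\ker d\Phi$ onto
$H^0(C,\omega)$. By \eqref{eq:tangent}, $d\Phi$ remains surjective on
$H^1(C,\sEnd_0E)$. This means that $\mu_E$ is injective.
\end{proof}

\section{Dimensions in canonical determinant}

We now count Pfaffian bundles according to their number of sections. The parity
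obstruction enters a second time, as a vanishing theorem.

\begin{lem}\label{lem:wedge}
If $G\in M(r,s)$ with $s\geq r$, then $H^p(\Lambda^2G)=0$ for $p\neq0$, and
$$h^0(\Lambda^2G)=g-1+r+(r-2)s.$$
\end{lem}

\begin{proof}
We have $H^p(G\lotimes G)=\Hom(\DD G,G[p+1])$. This vanishes for $p\leq-2$,
because both objects lie in $\cA$. It vanishes for $p=-1$, because
$\mathscr H^0(\DD G)$ has finite length and $G$ is torsion-free.

By Serre duality, $H^p(\Lambda^2G)$ is dual to the space of skew morphisms
$G\lotimes G\to\sO_S[2-p]$. For $p\geq2$ this lies in $\Hom(G,\DD G[1-p])=0$.
For $p=1$ it vanishes by Lemma \ref{lem:no-skew}. Finally,
$$\chi(\Lambda^2G)=2\binom r2+(r-2)\ch_2(G)+\frac{H^2}{2}=g-1+r+(r-2)s.
\qedhere$$
\end{proof}

\begin{prop}\label{prop:count}
Let $C\in|H|$ be general. The Pfaffian bundles on $C$ are covered by finitely
many families, indexed by integers $(r,s,j,i)$ with $r$ even, $2\leq r\leq s$
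and $0\leq i\leq j$. The members of such a family have
$$h^0(C,E)=r+s+j+i,$$
and the family has dimension at most
$$d(r,s,j,i):=2g-2+r-(r+2)s-j(j+r+s)-\binom{i+1}{2}.$$
The family is empty if this number is negative.
\end{prop}

\begin{proof}
Given a presentation $(G,e)$, let $j=h^1(G)$. By stability $H^2(G)=0$ and
$H^0(G^\vee)=0$, so $h^0(G)=r+s+j$. Let $i$ be the corank of the map
$H^1(e):H^1(G^\vee)\to H^1(G)$ between spaces of dimension $j$. The long exact
sequence of the triangle gives the formula for $h^0(C,E)$.

We first count the sheaves $G$. Let
$$0\to U\otimes\sO_S\to\widetilde G\to G\to0$$
be the universal extension, so that $\dim U=j$. By Lemma \ref{lem:universal},
$\widetilde G\in M(r+j,s+j)$ and $H^1(\widetilde G)=H^2(\widetilde G)=0$. In
particular $(r+j)(s+j)\leq g$, so only finitely many indices occur. The sheaf
$G$ is determined by $\widetilde G$ and the subspace $U$ of
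$H^0(\widetilde G)$, and $h^0(\widetilde G)=r+s+2j$. Hence the possible $G$
form a locus of dimension at most
\begin{equation}\label{eq:sheaves}
2g-2(r+j)(s+j)+j(r+s+j)=2g-2rs-j(j+r+s).
\end{equation}

Next we fix $G$ and count the morphisms $e$. The map $G\to U\otimes\sO_S[1]$
identifies $H^1(G)$ with $U$ and $H^1(G^\vee)$ with $U^*$. It also induces
$$\Lambda^2G\to\Lambda^2(U\otimes\sO_S[1])=\Sym^2U\otimes\sO_S[2].$$
On $H^0$ this gives a linear map $H^0(\Lambda^2G)\to\Sym^2U$, which takes $e$
to $\pm H^1(e)$. The fiber of the displayed morphism is an extension of
$U\otimes\widetilde G[1]$ by $\Lambda^2\widetilde G$. Its $H^1$ vanishes,
because $H^2(\widetilde G)=0$ and, by Lemma \ref{lem:wedge},
$H^1(\Lambda^2\widetilde G)=0$. So the linear map is surjective. Consequently
the $e$ for which $H^1(e)$ has corank $i$ form a cone of codimension
$\binom{i+1}{2}$.

Combining this with \eqref{eq:sheaves} and Lemma \ref{lem:wedge}, the pairs
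$(G,[e])$ with given indices depend on at most
$$2g-2rs-j(j+r+s)+\big(g-2+r+(r-2)s\big)-\binom{i+1}{2}=d(r,s,j,i)+g$$
parameters. Here we work \'etale locally on $M(r,s)$, where a universal sheaf
exists. The Pfaffian maps the open set of pairs with $e$ generically invertible
to $|H|\cong\mathbb P^g$. The fiber over a general point is empty or has
dimension at most $d(r,s,j,i)$.
\end{proof}

The next lemma is well known, and supplies the matching lower bound.

\begin{lem}\label{lem:restrict}
Suppose that $k\geq5$ and $2k\leq g+4$, and let $C\in|H|$ be smooth. The
locally free sheaves form a dense open subset of $M(2,k-2)$, and restriction
to $C$ maps this subset injectively to $B_C(k)$.
\end{lem}

\begin{proof}
If $G^{**}/G$ has length $l$, then $G^{**}\in M(2,k-2+l)$. The quotients of
length $l$ of a rank $2$ bundle form a family of dimension $3l$, by Theorem
6.A.1 of \cite{h-l}. So such $G$ have codimension at least $l$, which proves
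the first assertion.

Let $G$ be locally free, and put $E=G|_C$. Since $G(-H)=G^*$, we have an exact
sequence $0\to G^*\to G\to E\to0$. Thus $h^0(C,E)\geq h^0(G)\geq k$. Suppose
that $E$ has an invertible quotient $A$ of degree at most $g-1$. The kernel $N$
of $G\to A$ lies in $\cF$, and has $c(N)=0$ and $\ch_2(N)=k-4-\chi(A)>0$. This
contradicts Lemma \ref{lem:zero} applied to $N[1]$. So $E$ is stable.

Suppose that also $E\cong G'|_C$. The composite $G'\to E\to\DD G$ vanishes by
Lemma \ref{lem:pure}, as $\ch_2(G')>0>\ch_2(\DD G)$. We obtain a non-zero map
$G'\to G$, which is an isomorphism by stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Put $\rho(k)=\rho_\omega(k,g)$ and $\sigma(k)=2g-4k+8$. Both are strictly
decreasing in $k$. To prove that $\dim B_C(k)\leq\max\{\rho(k),\sigma(k)\}$,
it is therefore enough to consider bundles with exactly $k$ sections.

By Theorem \ref{thm:petri}, $B_C(k)$ is smooth of dimension $\rho(k)$ at each
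such bundle which is not Pfaffian. For the families of Proposition
\ref{prop:count} with $k=r+s+j+i$, we compute
$$\epsilon:=\sigma(k)-d(r,s,j,i)=(r-2)(s-5)+j(j+r+s-4)+\frac{i(i-7)}{2}.$$
Note that $i(i-7)/2\geq-3i\geq-3j$. If $r\geq4$, then
$\epsilon\geq(r-2)(s-5)+2j$. If $r=2$, then $\epsilon\geq j(j+s-5)$. Checking
the few cases in which these bounds are negative, we find that $\epsilon<0$
for exactly the following indices:
$$\begin{array}{c|c|c|c}
(r,s,j,i)&k&d(r,s,j,i)&\rho(k)\\ \hline
(2,2,1,1)&6&2g-14&3g-24\\
(2,3,1,1)&7&2g-19&3g-31\\
(2,2,2,2)&8&2g-23&3g-39\\
(4,4,0,0)&8&2g-22&3g-39
\end{array}$$
In each row $d(r,s,j,i)\leq\rho(k)$, because $g\geq17$. This proves the upper
bound, and shows that $B_C(k)$ is empty when $\rho(k)$ and $\sigma(k)$ are both
negative.

If $2k>g+4$, then $\sigma(k)<0$ and $\rho(k)\leq6k-18-\binom{k+1}{2}<0$. So
$B_C(k)$ is empty.

Suppose that $2k\leq g+4$. For $k\geq5$, Lemma \ref{lem:restrict} shows that
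$B_C(k)$ is non-empty, of dimension at least $\dim M(2,k-2)=\sigma(k)$. For
$k\leq4$, it contains the non-empty locus $B_C(5)$, and $\rho(k)>\sigma(k)$. In
either case every component has dimension at least $\rho(k)$. The dimension
formula follows.

Finally, suppose that $\sigma(k)>\rho(k)$ and $k\geq11$. A component of
dimension $\sigma(k)$ must arise from a family with $r+s+j+i=k$ and
$\epsilon\leq0$. If $r\geq4$, the bound on $\epsilon$ leaves only
$(r,s,j)=(4,5,0)$, $(4,4,0)$ and $(4,4,1)$, and these have $k\leq10$. If $r=2$
and $j\geq1$, it gives $j+s\leq5$, so $i\leq j\leq3$ and again $k\leq10$. Hence
the indices are $(2,k-2,0,0)$. The sheaves which are not locally free have
positive codimension in $M(2,k-2)$, so by the count in Proposition
\ref{prop:count} they give a family of dimension less than $\sigma(k)$. Thus
the only component of dimension $\sigma(k)$ is the closure of the image of the
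injective map of Lemma \ref{lem:restrict}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
We have $2(\rho(k)-\sigma(k))=2g-(k^2-7k+22)$, and every component of $B_C(k)$
has dimension at least $\rho(k)$.
\end{proof}

\section{Further discussion}\label{sec:discuss}

On a K3 curve, the expected dimension fails well before it becomes negative.

\begin{ex}
Let $g=100$, and let $C\in|H|$ be general, so that $C$ is a Petri curve. The
expected dimension of $B_C(k)$ is non-negative for $k\leq23$, but it is the
true dimension only for $k\leq17$. For $18\leq k\leq52$ the dimension is
$208-4k$, and the largest component is birational to a moduli space of sheaves
on $S$. For $k\geq20$, every point of $B_C(k)$ is Pfaffian.
\end{ex}

Our results also bear on curves with general moduli.

\begin{rem}
Consider the closure of the loci $B_C(k)$ in the relative moduli space of
semistable bundles, which is proper over the moduli of curves. Over a general
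$C\in|H|$, the added points are classes of bundles
$A\oplus(\omega\otimes A^{-1})$ with $\deg A=g-1$ and $h^0(C,A)\geq k/2$. By
\cite{la} these form a locus of dimension at most $g-k^2/4$, and this is less
than $2g-4k+8$ when $g\geq17$. By semicontinuity, on a general curve of genus
$g\geq17$ the locus $B_C(k)$ has dimension at most $\rho_\omega(k,g)$ whenever
$2g\geq k^2-7k+22$. This recovers part of the dimension statement of \cite{te}
without degenerating the curve.
\end{rem}

We close with the limits of the method. Proposition \ref{prop:count} gives only
upper bounds, so it does not tell us which Pfaffian families of higher rank are
components of $B_C(k)$. More seriously, the proofs of Proposition
\ref{prop:dichotomy} and Lemma \ref{lem:scalar} use the isomorphism
$E\cong\DD E$. For a special determinant $\omega(-D)$ with $D\neq0$, as in
\cite{os}, there is only an inclusion $E\subseteq\DD E$ with cokernel of length
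$2\deg D$. The argument given here does not extend to that case.

\end{document}
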